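\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\title{Around the $u$-invariant in higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{abstract}
We show that the analogue of Kaplansky's conjecture on the $u$-invariant is false for forms of every odd prime degree $p$. For each $r\geq 0$, we construct a $p$-special field over which the largest dimension of an anisotropic form of degree $p$, singular forms included, is exactly $(p+1)p^r$. In particular, there is a field of cubic $u$-invariant $4$. The proof combines the degree formula with the local Torelli theorem.
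\end{abstract}

\maketitle

How many variables are needed to be sure that a form of degree $d$ over a field $F$ has a nontrivial zero? This is measured by the \textit{$u$-invariant in degree $d$}, the supremum $u(d,F)$ of the dimensions of the anisotropic forms of degree $d$ over $F$. Irving Kaplansky conjectured in \cite{Kap} that $u(2,F)$ is a power of $2$ whenever it is finite. Alexander Merkurjev disproved this by realizing first $6$ and then all the even numbers (\cite{Mer1}). The value $9$ is due to Oleg Izhboldin (\cite{Izh}) and the larger values $2^r+1$ to Alexander Vishik (\cite{Vis}). Nikita Karpenko has recently obtained further odd values (see \cite[Corollary 8]{GS} for a current list).

In higher degree, as Susanne Pumpl\"un points out in \cite{Pum}, the situation resembles that of quadratic forms before Merkurjev's work. Every power of $d$ occurs, and $u(3,F)\neq 2$ (\cite[Example 2 and Lemma 3]{Pum}). As far as we know, it has remained open whether a finite $u(3,F)$ must be a power of $3$. For a prime degree $p\geq 5$, the natural setting for the same question is that of \textit{$p$-special} fields, i.e.\ fields all of whose finite extensions have $p$-power degree (this discards, for instance, products of anisotropic forms of smaller degrees).

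The closest earlier results are those of Jean-Louis Colliot-Th\'el\`ene and David Madore for $p=3$ (\cite{CTM}) and of Colliot-Th\'el\`ene for $p\geq 5$ (\cite{CT}). With the help of Rost's degree formula, they keep a form of degree $p$ in $p+1$ variables anisotropic while splitting all Severi--Brauer varieties. Their fields have cohomological dimension $1$ and satisfy $u(p,F)\geq p+1$, but the value of $u(p,F)$ is not determined.

Here we keep such a form anisotropic while giving a zero to \emph{every} form of degree $p$ in $p+2$ variables. This produces a $p$-special field with $u(p,F)=p+1$ (Theorem \ref{main}, which also covers many composite degrees), and then $p$-special fields with $u(p,F)=(p+1)p^r$ for all $r$ (Theorem \ref{strong}). So the question has a negative answer for every odd prime. We do not determine the whole set of values.

The tower of function fields is Merkurjev's, and our use of the degree formula follows \cite{CTM} and \cite{CT}. The new difficulty is that, unlike an anisotropic quadric, an anisotropic hypersurface of higher degree can be very singular. We show that a hypersurface which cannot be given a point must have the cohomology of the generic form inside that of a resolution of its generic hyperplane section. A singular section has too few moduli for this to happen, and a smooth section has too much monodromy.

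\tableofcontents

\section{Preliminaries: Euler characteristic and degree formula}

All fields have characteristic $0$, and varieties are integral. We fix a prime $p$ and put
\[n:=p-1.\]
For a proper scheme $T$ over a field, $\chi(T)$ stands for $\chi(T,\mathcal{O}_T)$.

\begin{defi}
A proper scheme $T$ over a field $E$ is \textit{$p$-anisotropic} if the degree of each of its closed points is divisible by $p$.
\end{defi}

This property is inherited by any proper scheme mapping to $T$. It is preserved by finite extensions of $E$ of degree prime to $p$, by purely transcendental extensions (specialize a zero-cycle), and by unions of chains of extensions.

A \textit{$p$-special closure} of $E$ is the fixed field of a Sylow pro-$p$-subgroup of the absolute Galois group $\Gal(E)$. It is $p$-special, and its finite subextensions have degree prime to $p$.

\medskip

The next statement is the case of dimension $p-1$ of Rost's degree formula (\cite{Mer2}), in the form given to it in \cite{Zai}, \cite{Hau}, \cite{ELW} and \cite{Kol2}. We recall the proof because it matters for us that singular schemes are allowed.

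\begin{prop}\label{degree}
Let $T$ be a $p$-anisotropic projective scheme of dimension $n$.

\medskip

1) If $T_i$ are the $n$-dimensional irreducible components of $T$, with their reduced structures, and $m_i$ are their multiplicities, then $\chi(T)\equiv\sum m_i\chi(T_i) \pmod p$.

\medskip

2) If $T$ is a variety and $\varphi\colon T'\to T$ is a morphism from a projective variety of dimension $n$, then $\chi(T')\equiv\deg(\varphi)\chi(T)\pmod p$, where $\deg(\varphi)=0$ when $\varphi$ is not dominant.
\end{prop}

\begin{proof}
By induction on $r$, the Grothendieck group of the coherent sheaves on $T$ with support of dimension $\leq r$ is generated by the classes $\sum(-1)^i[R^i\psi_*\mathcal{O}_W]$, where $\psi\colon W\to T$ runs over resolutions of the closed subvarieties of dimension $\leq r$. The Euler characteristic of such a class is $\chi(W)$. If $r<p-1$, the Todd polynomial of degree $\dim W$ has denominator prime to $p$. The Chern numbers of $W$ are divisible by $p$, because $W$ is $p$-anisotropic, so $p$ divides $\chi(W)$ by the Riemann--Roch theorem.

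Consequently, $p$ divides the Euler characteristic of every coherent sheaf with support of dimension $<n$. Modulo such sheaves, $[\mathcal{O}_T]$ equals $\sum m_i[\mathcal{O}_{T_i}]$ in case 1), and $\sum(-1)^i[R^i\varphi_*\mathcal{O}_{T'}]$ equals $\deg(\varphi)[\mathcal{O}_T]$ in case 2).
\end{proof}

From now on, $d\geq 3$ is an integer divisible by $p$ and not by $p^2$. For any hypersurface $T\subset\PP^p$ of degree $d$, Lucas' congruence gives
\begin{equation}\label{chi}
\chi(T)=1+(-1)^n\binom{d-1}{p}\equiv \frac{d}{p}\not\equiv 0\pmod p.
\end{equation}

\section{Preliminaries: generic hypersurface and correspondences}

The integers $p$, $n$ and $d$ keep the meaning they have in Section 1.

\medskip

Let $N=\binom{d+p}{p}$, and identify $\A^N$ with the space of forms of degree $d$ in $p+1$ variables. Let $F_0$ be the function field of $\A^N$ over $\overline{\Q}$, and let $X\subset\PP^p_{F_0}$ be the generic hypersurface. It is smooth of dimension $n$.

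For a smooth projective variety $T$ over an extension $E$ of $F_0$, we write $H^i(T)$ for the $\Gal(E)$-module $H^i_{\text{\'et}}(T_{\overline{E}},\Q_p)$. Tate twists are omitted, since $F_0$ contains all roots of unity. Let $h$ be the hyperplane class and let $V\subset H^n(X)$ be the primitive part. Thus $H^n(X)=V$ if $p=2$, and $H^n(X)$ is the orthogonal sum of $V$ and $\Q_p\cdot h^{n/2}$ if $p$ is odd. In all cases $\dim V>1$.

\begin{lemma}\label{irr}
1) If $d>3$, every open subgroup of $\Gal(F_0)$ acts irreducibly on $V$.

\medskip

2) If $d=3$, then $\Gal(F_0)$ acts on $V$ through the full Weyl group $W(E_6)$, and every subgroup of $W(E_6)$ of index prime to $3$ acts irreducibly on $V$.
\end{lemma}

\begin{proof}
The image of $\Gal(F_0)$ is the closure of the monodromy group of the universal family of smooth complex hypersurfaces. If $d>3$, then $d\geq 5$, and the Zariski closure of this group contains $\mathrm{SO}(V)$ for even $n$ and $\mathrm{Sp}(V)$ for odd $n$ (see \cite{Bea} and \cite[\S 4.4]{Del}). This gives 1).

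For cubic surfaces the monodromy group is $W(E_6)$ (\cite{Har}). A Sylow $3$-subgroup is the group $(\Z/3)^3\rtimes\Z/3$ stabilizing a root subsystem of type $3A_2$. Since $\Q_3$ contains no primitive cube root of unity, the three planes spanned by the copies of $A_2$ are irreducible and pairwise non-isomorphic representations of $(\Z/3)^3$. They are permuted transitively, whence 2).
\end{proof}

The following definition lists what has to be preserved along the tower.

\begin{defi}
A countable field extension $E/F_0$ is \textit{admissible} if

\medskip

$\bullet$ for $p$ odd and $d>3$: the variety $X_E$ is $p$-anisotropic;

$\bullet$ for $d=3$: the variety $X_E$ is $3$-anisotropic, and the image of $\Gal(E)$ in $W(E_6)$ has index prime to $3$;

$\bullet$ for $p=2$: none of the components $\Pic^m_X$ of the Picard scheme of the curve $X$, with $m$ odd, has an $E$-point.
\end{defi}

In the last case as well, $X_E$ is $p$-anisotropic, since a closed point of degree $m$ yields a point of $\Pic^m_X$.

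\begin{lemma}\label{adm}
The field $F_0$ is admissible. Admissibility is preserved by finite extensions of degree prime to $p$, by finitely generated purely transcendental extensions, and by countable increasing unions.
\end{lemma}

\begin{proof}
The universal hypersurface in $\A^N\times\PP^p$ is a vector bundle over $\PP^p$, and its Chow ring surjects onto $CH(X)$. Hence $CH_0(X)$ is generated by $h^n$, which has degree $d$. Together with Lemma \ref{irr}, this shows that $F_0$ is admissible for odd $p$.

Let $p=2$. The forms vanishing at two distinct points constitute a vector bundle over the complement of the diagonal in $\PP^2\times\PP^2$. It follows in the same way that $\Pic(X_{F_0(X)})$ is generated by $h$ and by the rational point $\eta$ coming from the diagonal. As $X_{F_0(X)}$ has a rational point, any $\xi\in\Pic^m_X(F_0)$ becomes over $F_0(X)$ the class of a divisor $ah+b\eta$. The morphism $X\to\Pic^m_X$, $x\mapsto ah+bx$, is then constant. The genus of $X$ being positive, this forces $b=0$, so $m=ad$ is even.

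The stability of $p$-anisotropy was noted in Section 1, and that of the condition on $W(E_6)$ is clear. For the condition on $\Pic^m_X$, use the trace in a finite extension and specialization in a purely transcendental one.
\end{proof}

The last step of the next proof is the familiar observation that a motivic summand of a $p$-anisotropic variety has rank divisible by $p$ (compare \cite{Kar}).

\begin{prop}\label{local}
Let $p$ be odd and $E$ be admissible. If a correspondence $\alpha\in CH^n(X_E\times X_E)$ acts on $H^0(X_E)$ by an integer prime to $p$, then it acts bijectively on $H^n(X_E)$.
\end{prop}

\begin{proof}
Set $\Lambda^i=H^i_{\text{\'et}}(X_{\overline{E}},\Z_p)$. These $\Z_p$-modules are free, and the intersection form on $\Lambda^n$ is unimodular. Since $n$ is even, $\Lambda^i$ vanishes for odd $i$, and it has rank $1$ for the $n$ even values $i\neq n$ between $0$ and $2n$. Let $R$ be the $\Z_p$-algebra of graded endomorphisms of $\bigoplus\Lambda^i$ spanned by $CH^n(X_E\times X_E)$.

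Let $e\in R$ be an idempotent. It commutes with $\Gal(E)$. It also commutes with an open subgroup of $\Gal(F_0)$, because the group of cycle classes does not change under an extension of algebraically closed fields. By Lemma \ref{irr}, in both cases $d=3$ and $d>3$, the idempotent $e$ preserves $V$ and $\Q_p\cdot h^{n/2}$, and acts on each of them by $0$ or $1$.

Suppose that these two scalars differ. Then $\Lambda^n$ is the orthogonal sum of $\Lambda^n\cap V$ and of a lattice of rank $1$ containing $h^{n/2}$. The latter is unimodular, so the self-intersection $d$ of $h^{n/2}$ has even $p$-adic valuation. This contradicts the choice of $d$.

Replacing $e$ by $1-e$ if necessary, we may therefore assume that $e\Lambda^n=0$. The rank of $e$ is then at most $n=p-1$. By the Lefschetz trace formula, this rank is a $\Z_p$-linear combination of degrees of zero-cycles on $X_E$, so it is divisible by $p$. Thus $e=0$.

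The finite $\Z_p$-algebra $R$ has no nontrivial idempotent, hence it is local. Its maximal ideal is the kernel of the action on $\Lambda^0/p\Lambda^0$, and so $\alpha$ is invertible in $R$.
\end{proof}

\begin{prop}\label{inject}
Let $E$ be admissible, and let $W$ be a smooth projective geometrically integral $p$-anisotropic $E$-variety of dimension $n$, with $\chi(W)$ prime to $p$. If $E(W)$ is not admissible, there is an injective homomorphism of $\Gal(E)$-modules
\[H^n(X_E)\hookrightarrow H^n(W).\]
For odd $p$, it is induced by an algebraic cycle on $W\times X_E$.
\end{prop}

\begin{proof}
Let $p$ be odd. The extension $E(W)/E$ is regular, so it does not change the image of the Galois group. Hence $X_{E(W)}$ has a closed point of degree $a$ prime to $p$. Its closure $\Gamma\subset W\times X_E$ is a variety of dimension $n$ and of degree $a$ over $W$. Let $b$ be its degree over $X_E$. Proposition \ref{degree}, applied to the two projections, gives
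\[a\chi(W)\equiv\chi(\Gamma)\equiv b\chi(X)\pmod p,\]
so $b$ is prime to $p$. The composition of $\Gamma^*\colon H^*(X_E)\to H^*(W)$ with $\Gamma_*\colon H^*(W)\to H^*(X_E)$ acts on $H^0(X_E)$ by $ab$. By Proposition \ref{local}, the map $\Gamma^*$ is injective on $H^n(X_E)$.

Let $p=2$. For some odd $m$, there is a morphism from the curve $W$ to $(\Pic^m_X)_E$. It is not constant, because $E$ is admissible and $W$ is geometrically integral. The Jacobian of $X$ is absolutely simple by Lemma \ref{irr}. So the induced map from the Jacobian of $W$ to that of $X_E$ is surjective, and it gives an injection on $H^1$.
\end{proof}

\section{Main theorem}

We keep the notation of Sections 1 and 2.

\medskip

For $d=p$, the lower bound in the following theorem comes from a form of the same degree and dimension as in \cite{CTM} and \cite[Theorem 1]{CT}. The upper bound is what is new.

\begin{thm}\label{main}
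Let $d\geq 3$, and let $p$ be a prime such that $p$ divides $d$ and $p^2$ does not. Then there exists a $p$-special field $F$ of characteristic $0$ with
\[u(d,F)=p+1.\]
\end{thm}

\begin{proof}
It suffices to prove the following assertion.

\medskip

$(\ast)$ \textit{Every form of degree $d$ in $p+2$ variables over an admissible field $E$ is isotropic over some admissible extension of $E$.}

\medskip

Indeed, an admissible field $F_i$ carries only countably many such forms. Treating them one after the other, taking the union, and passing to a $p$-special closure, we obtain by Lemma \ref{adm} an admissible $p$-special field $F_{i+1}$ over which they are all isotropic. Start from $F_0$ and let $F=\bigcup F_i$. This field is $p$-special, since an irreducible polynomial over $F$ is defined and irreducible over some $F_i$ with $i\geq 1$. Every form of degree $d$ over $F$ in at least $p+2$ variables is isotropic. Finally, $F$ is admissible, so the form in $p+1$ variables defining $X_F$ is anisotropic.

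\medskip

Assume that $(\ast)$ fails for a form $f$ over $E$. In particular $f$ is anisotropic, and by Lemma \ref{adm} the hypersurface $Y\subset\PP^{p+1}_E$ that it defines is $p$-anisotropic. Let $K=E(t_0,\dots,t_p)$ be a rational function field, and let $Z\subset\PP^p_K$ be the generic hyperplane section of $Y$, given by the form
\[g(x_0,\dots,x_p)=f(x_0,\dots,x_p,\,t_0x_0+\dots+t_px_p).\]
The field $K$ is admissible and $Z$ is $p$-anisotropic. By \eqref{chi} and Proposition \ref{degree}, some irreducible component $Z'$ of $Z_{\mathrm{red}}$ has Euler characteristic prime to $p$.

Let $W\to Z'$ be any projective resolution of singularities, and set $L=H^0(W,\mathcal{O}_W)$. By Proposition \ref{degree} again, the Euler characteristic of $W$ over $K$ is prime to $p$. It is divisible by $[L:K]$, so this degree is prime to $p$ and $L$ is admissible. From now on we regard $W$ as an $L$-variety. It is geometrically integral and $p$-anisotropic, and $\chi(W)$ is prime to $p$. The form $f$ is isotropic over $L(W)$, so $L(W)$ is not admissible. Proposition \ref{inject} therefore provides an injection of $\Gal(L)$-modules
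\begin{equation}\label{inj}
H^n(X_L)\hookrightarrow H^n(W).
\end{equation}

Our first goal is to deduce that $Z$ is smooth. We begin with the two cases where a count of Betti numbers is enough.

\begin{lemma}\label{small}
If $p=2$ or $d=3$, then $Z$ is smooth.
\end{lemma}

\begin{proof}
If $p=2$, then by \eqref{inj} a geometric component of the plane curve $Z$ has geometric genus at least $(d-1)(d-2)/2$. This component is therefore smooth of degree $d$.

Let $d=3$. The cubic surface $Z$ has no rational point. If $Z_{\overline{K}}$ contained planes, their intersection would be a nonempty linear subspace defined over $K$, as there are at most three of them. Hence $Z$ is geometrically integral. It is normal, since otherwise its singular locus would be a line, and $Z_{\overline{K}}$ is not a cone, since otherwise the vertex would be a rational point. So $Z$ has only rational double points, and its minimal resolution is a weak del Pezzo surface of degree $3$ (see \cite[\S 9.2]{Dol}). Take this resolution for $W$. Then $L=K$, both sides of \eqref{inj} have dimension $7$, and \eqref{inj} is an isomorphism.

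By Lemma \ref{irr}, the invariants of $\Gal(K)$ in $H^2(X_K)$ form a line. If $Z$ were singular, the hyperplane class and the sum of the exceptional curves would be two linearly independent invariants in $H^2(W)$.
\end{proof}

In the remaining cases $p$ is odd and $d\geq 5$, and we count moduli instead. Put
\[M:=N-(p+1)^2.\]

\begin{lemma}\label{moduli}
Let $p\geq 3$ and $d\geq 5$. After a linear change of variables, any nonzero singular complex form $q$ of degree $d$ in $p+1$ variables is defined over a field of transcendence degree $<M$ over $\Q$.
\end{lemma}

\begin{proof}
Suppose first that the stabilizer of $q$ in $\GL_{p+1}(\C)$ is finite. The orbit of $q$ has dimension $(p+1)^2$ and lies in the discriminant hypersurface $\Delta\subset\A^N$, which is defined over $\Q$. A general affine subspace $A$ of codimension $(p+1)^2$ meets the orbit and satisfies $\dim(A\cap\Delta)\leq M-1$. The subspaces defined over $\Q$ are Zariski dense in the Grassmannian, so $A$ can be chosen among them. Any point of $A$ in the orbit of $q$ is then as required.

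Suppose now that the stabilizer is infinite, so that it contains $\mathbb{G}_m$ or $\mathbb{G}_a$. Put two monomials of degree $d$ in the same class if they have the same exponents in $x_2,\dots,x_p$. The number of classes is $c=\binom{d+p-1}{p-1}$, and $c<M$ because
\[N-c=\binom{d+p-1}{p}\geq\binom{p+4}{4}>(p+1)^2.\]
It suffices to show that, in suitable coordinates, $q$ belongs to a subspace of dimension $\leq c$ defined over $\Q$.

In the case of $\mathbb{G}_m$, choose coordinates $x_i$ on which the group acts with weights $w_i$. The weights are not all equal, since the group acts faithfully and fixes $q\neq0$; say $w_0\neq w_1$. The form $q$ is a combination of monomials of weight $0$, and each class contains at most one of these.

In the case of $\mathbb{G}_a$, the form $q$ is annihilated by a nonzero nilpotent element of $\mathfrak{gl}_{p+1}(\C)$. Put this element in Jordan form; its kernel on the space of forms is then defined over $\Q$. Complete it to an $\mathfrak{sl}_2$-triple with diagonal semisimple member. The dimension of the kernel is the number of irreducible $\mathfrak{sl}_2$-summands of the space of forms, that is, the number of monomials of weight $0$ or $1$. We may number the variables so that $w_0-w_1\geq 2$, and then each class contains at most one such monomial.
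\end{proof}

\begin{lemma}\label{large}
If $p$ is odd and $d>3$, then $Z$ is smooth.
\end{lemma}

\begin{proof}
There is a resolution of singularities which commutes with isomorphisms and with extensions of the base field (\cite[Theorem 3.36]{Kol1}). Apply it to $Z_{\mathrm{red}}$, and take for $W$ the component lying over $Z'$. Embed the countable field $\overline{L}$ in $\C$.

Assume that $Z$ is singular. By Lemma \ref{moduli} and the choice of the resolution, the variety $W_\C=W\times_L\C$ can be defined over an algebraically closed subfield $k\subset\C$ of transcendence degree $<M$.

For a nonsingular form $b\in\A^N(\C)$, let $X_b$ be the corresponding hypersurface, and let $V_b$ be the rational Hodge structure on its primitive cohomology of degree $n$. We have $X_\C=X_a$ for a point $a$ whose $N$ coordinates are algebraically independent over $\Q$. So the closure $T$ of $a$ in $\A^N_k$ satisfies
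\begin{equation}\label{dimT}
\dim T>N-M=(p+1)^2.
\end{equation}

Let $b\in T(\C)$ be generic over $k$. Then $b=\sigma(a)$ for an automorphism $\sigma$ of $\C$ over $k$. The map \eqref{inj} is induced by a cycle on $W_\C\times X_a$, whose conjugate under $\sigma$ is a cycle on $W_\C\times X_b$. The conjugate still induces an injection in \'etale cohomology, hence also in singular cohomology. Thus $V_b$ is isomorphic to a Hodge substructure of $H^n(W_\C,\Q)$. There are only countably many of these.

On the other hand, by Griffiths' infinitesimal Torelli theorem (see \cite[\S 6.3]{Voi}; here $n\geq2$ and $d\geq 5$), the kernel of the differential of the period map at any nonsingular form is the tangent space to its $\GL_{p+1}$-orbit. The fibres of the local period maps are therefore complex manifolds of dimension $(p+1)^2$. Cover the space of nonsingular forms by countably many balls. For a fixed rational Hodge structure $H$, there are, on each ball, only countably many linear isomorphisms between $H$ and the local system of the $V_b$. So the set of $b$ with $V_b\simeq H$ is a countable union of such fibres.

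It follows that $T(\C)$ is covered by the countably many proper closed subvarieties defined over $k$, together with countably many complex manifolds of dimension $(p+1)^2$. This is impossible in view of \eqref{dimT}.
\end{proof}

By Lemmas \ref{small} and \ref{large}, the hypersurface $Z$ is smooth in all cases. We may thus take $W=Z$ and $L=K$. The two sides of \eqref{inj} now have the same dimension, so
\begin{equation}\label{iso}
H^n(Z)\simeq H^n(X_K)\quad\text{as $\Gal(K)$-modules.}
\end{equation}

\begin{lemma}\label{cone}
There is a nonzero vector $v\in\overline{E}^{\,p+2}$ such that the directional derivative $\partial_vf$ is zero.
\end{lemma}

\begin{proof}
Assume the contrary. The partial derivatives of $f$ are then linearly independent, and they remain so after an embedding of $\overline{E}$ in $\C$, over which we now work. Since $X$ is defined over $E$, the group $\Gal(\overline{E}K)$ acts trivially on $H^n(X_K)$. By \eqref{iso}, the family of smooth hyperplane sections of $Y$ has trivial monodromy on its rational cohomology of degree $n$.

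The singular locus of $Y$ is finite, because $Z$ is smooth. As $\dim Y=p\geq 2$, the hypersurface $Y$ is integral. If all the tangent hyperplanes of $Y$ passed through one point $[v]$, the form $\partial_vf$ would vanish on $Y$, and it would be zero for degree reasons. Hence a general tangent hyperplane $H$ contains no singular point of $Y$.

The locus where $H$ is tangent to $Y$ is then a projective scheme contained in the smooth locus of $Y$. The Gauss map is constant on it and pulls $\mathcal{O}(1)$ back to the ample sheaf $\mathcal{O}(d-1)$, so this locus is finite. Therefore the dual variety of $Y$ is a hypersurface. By reflexivity, the Gauss map is birational onto it, and for general $H$ the section $Y\cap H$ has exactly one singular point, an ordinary double point (see \cite[Chapter 2]{Voi}).

In a general pencil through $H$, the local monodromy around $H$ is given by the Picard--Lefschetz formula $x\mapsto x\pm\langle x,\delta\rangle\delta$, where $\delta$ is the vanishing cycle (\cite[Chapter 3]{Voi}). The formula applies because $Y$ is smooth along $Y\cap H$. If $p$ is odd, then $n$ is even and $\langle\delta,\delta\rangle=\pm2$. If $p=2$, then $Y\cap H$ is a plane curve of degree $\geq 3$ whose only singularity is one node, so it is irreducible and $\delta\neq0$. In both cases the local monodromy is nontrivial, a contradiction.
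\end{proof}

We can now conclude. The condition $\partial_vf=0$ is a linear system over $E$, so by Lemma \ref{cone} it has a nonzero solution $v\in E^{p+2}$. Then $d!\,f(v)=\partial_v^df=0$, although $f$ is anisotropic. This contradiction proves $(\ast)$ and the theorem.
\end{proof}

\begin{rem}
For $d=3$, we get a field over which every cubic threefold has a rational point, whereas some smooth cubic surface has no zero-cycle of degree $1$. Since $u(3,F)\neq2$ for every $F$, the value $4$ is the smallest possible counterexample. For $p=2$, we see that $3$, which is never the $u$-invariant of a field in degree $2$, is a $u$-invariant in each of the degrees $6,10,14,\dots$
\end{rem}

\section{A stronger version of main theorem in prime degree}

When $d=p$, one counterexample generates infinitely many.

\begin{thm}\label{strong}
For every odd prime $p$ and every integer $r\geq 0$, there exists a $p$-special field $F$ of characteristic $0$ with
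\[u(p,F)=(p+1)p^r.\]
\end{thm}

\begin{proof}
The case $r=0$ is Theorem \ref{main}, and the induction step is the next lemma. For cubic forms over a complete discretely valued field, its upper bound is a theorem of Demyanov and Springer (see \cite{Spr} and \cite[\S4]{Pum}). We adapt Springer's argument to degree $p$, which is possible over a $p$-special field.

\begin{lemma}
Let $F$ be a $p$-special field with $u:=u(p,F)$ finite, and let $F'$ be a $p$-special closure of $F((t))$. Then $u(p,F')=pu$.
\end{lemma}

\begin{proof}
Let $v$ be the unique extension to an algebraic closure of $F((t))$ of the $t$-adic valuation. Every finite subextension $F_1$ of $F'/F((t))$ has degree prime to $p$. It is therefore a complete discretely valued field with residue field $F$ and ramification index prime to $p$.

Let $f$ be an anisotropic form of degree $p$ in $u$ variables over $F$. For a nonzero vector $x\in F_1^u$, one has $v(f(x))=p\min_j v(x_j)$. The nonzero terms of
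\[f(x^{(0)})+tf(x^{(1)})+\dots+t^{p-1}f(x^{(p-1)})\]
thus have valuations which are pairwise distinct modulo $p\,v(F_1^\times)$. So this form in $pu$ variables is anisotropic over $F'$.

Conversely, let $\varphi$ be an anisotropic form of degree $p$ over $F'$. It is defined on a vector space $U$ over some $F_1$ as above. Let $x,y\in U$ be linearly independent. The polynomial $\varphi(sx+y)$ in $s$ has degree $p$ and no root in $F'$. As $F'$ is $p$-special, it is irreducible, and so all its roots have the same valuation. Each of its coefficients consequently has valuation at least the smaller of the valuations of the two extreme ones. This gives
\[v(\varphi(x+y))\geq\min\{v(\varphi(x)),v(\varphi(y))\},\]
an inequality which is obvious for linearly dependent vectors.

Let $\mathcal{O}$ be the valuation ring of $F_1$ and let $\pi$ be a uniformizer. By the inequality, the sets
\[U_j=\{x\in U\mid\varphi(x)\in\pi^j\mathcal{O}\}\]
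are $\mathcal{O}$-submodules, and $U_0\supset U_1\supset\dots\supset U_p=\pi U_0$. The module $U_0$ spans $U$ and contains no $F_1$-line. Since $\mathcal{O}$ is complete, $U_0$ is a lattice, whence
\[\dim U=\sum_{j=0}^{p-1}\dim_F U_j/U_{j+1}.\]

Let $e_1,\dots,e_m\in U_j$ lift a basis of $U_j/U_{j+1}$. The form $\pi^{-j}\varphi(\sum x_ie_i)$ takes integral values on $\mathcal{O}^m$. The residue field being infinite, its coefficients lie in $\mathcal{O}$. Its reduction is anisotropic over $F$, by the definition of $U_{j+1}$. Hence $m\leq u$ and $\dim U\leq pu$.
\end{proof}

The field $F'$ is again $p$-special, so the lemma can be applied $r$ times.
\end{proof}

\end{document}
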